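\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\CG}{\mathsf{C}^{\mathrm{G}}}
\newcommand{\CK}{\mathsf{C}^{\mathrm{K}}}
\newcommand{\Inf}{\mathsf{Inf}}
\newcommand{\SqInf}{\mathsf{SqInf}}
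\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\capa}{Cap}

\title{Noise Sensitivity of Ising Kawasaki Dynamics\\ via Commutator Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Percolation crossings are known to decorrelate quickly when spins are resampled. For dynamics that only exchange spins, the published results require both a product measure and long-range exchanges. We develop a commutator method that treats the nearest-neighbor Kawasaki dynamics of the Ising model. For every observable that ignores isolated spins, such as a crossing event, we show that up to time one the Kawasaki and Glauber autocorrelations bound each other after a constant time change. This holds at every temperature and on every infinite connected graph of bounded degree. We deduce a Benjamini--Kalai--Schramm theorem for Kawasaki dynamics. We also show that Ising crossings are noise sensitive under Kawasaki dynamics throughout the high-temperature phase, in every dimension and for every field, and we identify the sharp time scale on the triangular lattice at zero field. Finally, exceptional times of percolation exist for one dynamics if and only if they exist for the other, with the same Hausdorff dimension.
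\end{abstract}

\tableofcontents

\section{Introduction}

A sequence of Boolean functions is noise sensitive if a slight random perturbation of the input makes the new output almost independent of the old one. Benjamini, Kalai, and Schramm \cite{BKS99} introduced this notion and proved that crossing events in critical planar percolation have the property. Quantitative versions determine the time scale of dynamical percolation and the size of its set of exceptional times \cite{SS10,GPS10}.

Most of the theory concerns independent bits that are resampled independently. It has been extended in two separate directions. One keeps the product measure and uses a conservative noise, in which bits are exchanged over long distances \cite{BGS13,GV19}. The other keeps single-site updates and replaces the product measure by the Ising model \cite{TV25}. The standard model of a lattice gas is Kawasaki dynamics, which is conservative, nearest-neighbor, and interacting. Are crossings noise sensitive under this dynamics, and at what time scale? We answer the first question throughout the high-temperature phase, and we show that at every temperature the time scale, when it is small, is that of Glauber dynamics.

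We begin by defining the two dynamics and recalling what is known about them.

\subsection{Dynamics and autocorrelations for the Ising model}
\label{subsec:setup}

Let $(V,E)$ be an infinite connected graph of maximum degree at most $\Delta$, and let $\Omega=\{\pm1\}^V$. We write $B_r(x)$ for the ball of radius $r$ around $x$. Let $\mu$ be any infinite-volume Gibbs measure for the formal Hamiltonian
\[
 H(\sigma)=-\sum_{\{x,y\}\in E}J_{xy}\sigma_x\sigma_y-\sum_{x\in V}h_x\sigma_x,
 \qquad |J_{xy}|,|h_x|\le\beta_0 .
\]
The constant $\beta_0$ is arbitrary, and the couplings may have either sign.

For a vertex $x$, the configuration $\sigma^x$ is $\sigma$ with the spin at $x$ reversed. For an edge $e$, the configuration $\sigma^e$ is $\sigma$ with the two spins on $e$ exchanged. For $a\in V\cup E$, put
\[
 \nabla_af(\sigma):=f(\sigma^a)-f(\sigma),\qquad w_a(\sigma):=\exp\bigl(H(\sigma)-H(\sigma^a)\bigr).
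\]
Fix $b\in(0,1]$ and an integer $r\ge2$. We consider rates $c_a:\Omega\to[b,1/b]$ that depend only on the spins within distance $r$ of $a$ and satisfy detailed balance, $c_a(\sigma)=w_a(\sigma)c_a(\sigma^a)$. The heat-bath rates $w_a/(1+w_a)$, the Metropolis rates $\min\{1,w_a\}$, and the square-root rates $\frac12\sqrt{w_a}$ all qualify for a suitable $b$. A function is \emph{local} if it depends on finitely many spins. We use the following notions.
\begin{enumerate}[(1)]
 \item \emph{Glauber dynamics} moves from $\sigma$ to $\sigma^x$ at rate $c_x(\sigma)$, for each $x\in V$.
 \item \emph{Kawasaki dynamics} moves from $\sigma$ to $\sigma^e$ at rate $c_e(\sigma)$, for each $e\in E$.
 \item The \emph{autocorrelations} $\CG_t(f)$ and $\CK_t(f)$ are the covariances $\Cov(f(X_0),f(X_t))$, where $(X_t)$ is the Glauber or the Kawasaki dynamics started from $\mu$. By reversibility, both are nonnegative and nonincreasing in $t$.
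 \item For local $f:\Omega\to\{0,1\}$, the \emph{influence} of $x$ and the \emph{total squared influence} are
 \[
  \Inf_x(f):=\mu(\nabla_xf\ne0),\qquad \SqInf(f):=\sum_{x\in V}\Inf_x(f)^2 .
 \]
\end{enumerate}

By a \emph{lattice} we mean either $\Z^d$ with $d\ge2$ or the triangular lattice. We realize the latter as $\Z^2$ with the extra edges $\{x,x+(1,-1)\}$. On a lattice, let $\Lambda_n=\{-n,\dots,n\}^d$. The \emph{crossing function} $f_n$ is the indicator that a path of plus spins in $\Lambda_n$ joins the faces $\{x_1=-n\}$ and $\{x_1=n\}$. The \emph{homogeneous model} has $J_{xy}\equiv\beta\ge0$ and $h_x\equiv h$. Its Gibbs measure is unique when $\beta$ is below the critical value $\beta_c$ of the lattice.

\subsection{The known noise-sensitivity results}

\paragraph{Benjamini--Kalai--Schramm (BKS) theorem \cite{BKS99}.}
Under the uniform measure, $\SqInf(g_n)\to0$ implies $\CG_t(g_n)\to0$ for each $t>0$. Keller and Kindler \cite{KK13} proved the quantitative form $\CG_t(g)\le C\,\SqInf(g)^{ct}$ for $t\le1$.

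\paragraph{Sharp noise sensitivity \cite{GPS10,TV23,TV25}.}
Consider the homogeneous model on the triangular lattice with $\beta<\beta_c$ and $h=0$, where $\Var(f_n)=1/4$. Let $\alpha_n$ be the probability of four alternating arms from the origin to distance $n$, and set $\eps_n:=1/(n^2\alpha_n)$. Then $\eps_n\to0$, and the heat-bath dynamics satisfies
\begin{equation}\label{eq:TV}
 \CG_{t_n}(f_n)\longrightarrow
 \begin{cases}0,&\text{if }t_n/\eps_n\to\infty,\\ 1/4,&\text{if }t_n/\eps_n\to0.\end{cases}
\end{equation}
This is due to Garban, Pete, and Schramm \cite{GPS10} for $\beta=0$ and to Tassion and Vanneuville \cite{TV25} for the Ising model.

\paragraph{Exceptional times \cite{HPS97,SS10,GPS10}.}
Critical site percolation on the triangular lattice has no infinite cluster at any fixed time. Under independent resampling, an infinite cluster nevertheless appears on a random set of times of Hausdorff dimension $31/36$.

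\paragraph{Exclusion sensitivity \cite{BGS13,GV19}.}
For the product measure, Broman, Garban, and Steif proved that $f_n$ is noise sensitive under exchanges of range $n^\gamma$, for any $\gamma>0$. They singled out nearest-neighbor exchanges as the case one would like to treat. Garban and Vanneuville obtained exceptional times for exchange kernels with sufficiently heavy tails.

\subsection{Main result}

Kawasaki dynamics can be much slower than Glauber dynamics. For example, the product of the spins in $\Lambda_n$ is changed by every flip in the box, but only by those exchanges that cross its boundary. A comparison therefore needs a hypothesis on the observable.

\begin{definition}\label{def:neutral}
A vertex $x$ is \emph{screened} in $\sigma$ if $\sigma$ is constant on $B_r(x)\setminus\{x\}$. A local function $f$ is \emph{neutral} if $f(\sigma^x)=f(\sigma)$ whenever $x$ is screened in $\sigma$.
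\end{definition}

Crossing functions are neutral, because a path cannot use an isolated plus and can go around an isolated minus; see Lemma~\ref{lem:neutral}.

\begin{theorem}\label{thm:main}
There is $c\in(0,1]$, depending only on $\Delta,\beta_0,b,r$, such that for every neutral $f:\Omega\to\R$ and every $t\in[0,1]$,
\[
 \CK_t(f)\le\CG_{ct}(f)\qquad\text{and}\qquad\CG_t(f)\le\CK_{ct}(f).
\]
The second inequality holds for every local $f$.
\end{theorem}

There is no prefactor, no error term, and no mixing assumption on $\mu$. Our first application does use a mixing assumption. We say that $\mu$ satisfies $\mathrm{LS}(C_0)$ if there are finite sets $V_k\uparrow V$ whose free-boundary Ising measures $\mu_k$ converge locally to $\mu$ and satisfy
\[
 \Ent_{\mu_k}(g^2)\le C_0\sum_{x\in V_k}\E_{\mu_k}\bigl[(\nabla_xg)^2\bigr]
 \qquad\text{for all }g:\{\pm1\}^{V_k}\to\R .
\]

\begin{theorem}[BKS theorem for Kawasaki dynamics]\label{thm:BKS}
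Suppose that $\mu$ satisfies $\mathrm{LS}(C_0)$. For every neutral $f:\Omega\to\{0,1\}$ and every $t\in(0,1]$,
\[
 \CK_t(f)\le\bigl(C\,\SqInf(f)\bigr)^{ct},
\]
where $c,C>0$ depend only on $\Delta,\beta_0,b,r,C_0$.
\end{theorem}

For crossings we obtain the following answer to the question above.

\begin{corollary}\label{cor:crossing}
Consider the homogeneous model on a lattice, with $\beta<\beta_c$.
\begin{enumerate}[(1)]
 \item Noise sensitivity: for every $h\in\R$ and $t>0$, we have $\CK_t(f_n)\to0$.
 \item Sharp time scale: on the triangular lattice with $h=0$,
 \[
 \CK_{t_n}(f_n)\longrightarrow
 \begin{cases}0,&\text{if }t_n/\eps_n\to\infty,\\ 1/4,&\text{if }t_n/\eps_n\to0.\end{cases}
 \]
\end{enumerate}
\end{corollary}

Part (1) is of interest at the percolation threshold in $h$, and it does not require knowing whether percolation occurs there.

The method also compares whole trajectories. Let $\cT^{\mathrm G}$ and $\cT^{\mathrm K}$ be the sets of times $t\ge0$ at which the stationary Glauber and Kawasaki dynamics have an infinite plus cluster. We write $\dim$ for Hausdorff dimension, with $\dim\emptyset=0$.

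\begin{theorem}[Exceptional times]\label{thm:exceptional}
Let $\mu$ be any Gibbs measure as in Section~\ref{subsec:setup}, on a lattice. Then
\[
 \Pr[\cT^{\mathrm K}\neq\emptyset]>0\iff\Pr[\cT^{\mathrm G}\neq\emptyset]>0,
 \qquad\text{and}\qquad
 \operatorname{ess\,sup}\dim\cT^{\mathrm K}=\operatorname{ess\,sup}\dim\cT^{\mathrm G}.
\]
\end{theorem}

This is an equivalence between the two dynamics. We do not decide whether exceptional times exist for a given interacting measure.

\paragraph{Paper organization.}
Section~\ref{sec:approach} outlines the method and compares it with earlier work, and Section~\ref{sec:prelim} collects the results we quote. Section~\ref{sec:commutator} proves a comparison theorem for semigroups generated by sums of local operators. Section~\ref{sec:comparison} applies it to prove Theorem~\ref{thm:main}. Section~\ref{sec:NS} contains the proofs of Theorem~\ref{thm:BKS} and Corollary~\ref{cor:crossing}, and Section~\ref{sec:exceptional} treats exceptional times.

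\section{Our Approach: Commutators}
\label{sec:approach}

\subsection{A third dynamics and our proof approach}

Write $-\cG$ and $-\cK$ for the generators of the Glauber and Kawasaki dynamics. We introduce a third generator $-\cA$, which performs a Glauber update only at screened vertices. A neutral function $f$ satisfies $\cA f=0$, and so
\begin{equation}\label{eq:insert}
 e^{-t\cK}f=e^{-t\cK}e^{-t\cA}f .
\end{equation}
The proof of Theorem~\ref{thm:main} has two steps.

\begin{enumerate}[\bfseries Step 1.]
 \item Show that $\cG\le\kappa(\cK+\cA)$ as quadratic forms. Any flip can be carried out by screening the vertex with nearby spins, flipping it, and moving those spins back.
 \item Deduce from this inequality that $\norm{e^{-t\cK}e^{-t\cA}g}\le\norm{e^{-ct\cG}g}$ for all $g$ and all small $t$.
\end{enumerate}

Step 2 would be immediate if the three operators commuted. For general operators it is false, since the exponential is not operator monotone. The Trotter formula does not help either, because the norms of the commutators grow with the volume. We instead measure commutators against the Dirichlet forms. With $M=\cG+\cK+\cA$, every $k$-fold nested commutator $Z$ of the three operators satisfies
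\[
 |\inner g{Zg}|\le C^k\,(k+1)!\,\inner g{Mg},
\]
with $C$ independent of the volume. Conjugating one generator by the semigroups of the others thus changes it by $O(t)M$, and Step 1 absorbs this error. The argument uses only locality, which explains why the temperature plays no role.

\subsection{Comparison with previous work}

\paragraph{Comparison with \cite{BGS13,GV19}.}
These papers expand $f$ in the Fourier--Walsh basis. Symmetric exclusion moves the spectral sample of $f$, and long jumps are used to carry it to sets of small spectral mass. For an interacting measure the Kawasaki semigroup does not preserve degree, so this description is lost. Our proof uses no Fourier expansion and no information about the spectral sample.

\paragraph{Comparison with \cite{TV25}.}
Tassion and Vanneuville prove \eqref{eq:TV} with differential inequalities for dynamical four-arm probabilities. Their method exploits the definite sign of the single-site derivatives of an increasing function. Exchange derivatives have no such sign. We use \eqref{eq:TV} as a black box, and only in Corollary~\ref{cor:crossing}(2).

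\paragraph{Comparison with \cite{CCZ26}.}
Chen, Chen, and Zhang commute the gradient with the generator of the square-root Glauber dynamics. They obtain a dimension-free curvature bound, and show that it yields isoperimetric inequalities even when it is negative. Our Lemma~\ref{lem:gradient} is an integrated bound of this kind, for the gradient of one dynamics along the semigroup of another, and Lemma~\ref{lem:nested} controls commutators of all orders. The proof of Theorem~\ref{thm:BKS} uses two of their inequalities, which we quote as Theorem~\ref{thm:CCZ}.

\subsection{Other related works}

\paragraph{Local operators.}
Counting connected nested commutators is a standard technique for quantum spin systems \cite{BR97,AKL16}. Bounds relative to a frustration-free Hamiltonian are used in the stability theory of \cite{BHM10}. The detectability lemma \cite{AALV09} compares a product of local projections with the corresponding sum, and Theorem~\ref{thm:abstract} is a semigroup statement in the same spirit. Separating commuting from noncommuting pairs is the basis of the Bochner method for particle systems \cite{BCDP06}.

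\paragraph{Local modifications.}
Step 1 is a path comparison in the sense of \cite{DSC93}. The use of bounded modifications to compare different kinds of pivotality in percolation goes back to \cite{AG91}.

\section{Preliminaries}
\label{sec:prelim}

Inner products and norms are those of the real Hilbert space $L^2(\mu)$. Unless stated otherwise, constants depend only on $\Delta,\beta_0,b,r$.

\subsection{Generators and finite-volume approximation}

For $a\in V\cup E$ and $x\in V$, define
\[
 Q_ag:=-c_a\nabla_ag,\qquad \widetilde Q_xg:=-\one\{x\text{ is screened}\}\,c_x\nabla_xg .
\]
Whether $x$ is screened does not depend on $\sigma_x$, so the rates of $\widetilde Q_x$ also satisfy detailed balance. These operators are therefore self-adjoint, with
\[
 \inner g{Q_ag}=\tfrac12\E\bigl[c_a(\nabla_ag)^2\bigr],\qquad
 \inner g{\widetilde Q_xg}=\tfrac12\E\bigl[\one\{x\text{ is screened}\}\,c_x(\nabla_xg)^2\bigr].
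\]
Each lies between $0$ and $2/b$. For finite $\Lambda\subset V$, set
\[
 \cG_\Lambda:=\sum_{x\in\Lambda}Q_x,\qquad
 \cK_\Lambda:=\sum_{e\subset\Lambda}Q_e,\qquad
 \cA_\Lambda:=\sum_{x\in\Lambda}\widetilde Q_x .
\]
The sums over the whole graph are $\cG,\cK,\cA$, with Dirichlet forms $\cE_{\cG},\cE_{\cK},\cE_{\cA}$.

\begin{fact}[{\cite[Chapters I and IV]{Lig85}}]\label{fact:liggett}
For $L\in\{\cG,\cK,\cA\}$, the closure of $-L$ generates a Feller semigroup that is reversible for $\mu$, and local functions form a core. The continuous functions with $\sum_x\norm{\nabla_xg}_\infty<\infty$ lie in the domain and are preserved by the semigroup. If $-L_k$ are Feller generators with $L_kg\to Lg$ uniformly for each local $g$, then $e^{-tL_k}g\to e^{-tL}g$ uniformly for each continuous $g$.
\end{fact}

By reversibility,
\begin{equation}\label{eq:cov-norm}
 \CK_{2t}(f)=\norm{e^{-t\cK}f}^2-(\E f)^2,\qquad \CG_{2t}(f)=\norm{e^{-t\cG}f}^2-(\E f)^2 .
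\end{equation}

Given the spins outside a finite set $W$, each configuration on $W$ has conditional probability at least $C^{-|W|}$. Writing $\eta\sim_W\sigma$ when $\eta$ and $\sigma$ agree outside $W$, we get
\begin{equation}\label{eq:finite-energy}
 \E\Bigl[\sum_{\eta\sim_W\sigma}F(\eta)\Bigr]\le C^{|W|}\,\E F\qquad\text{for all }F\ge0 .
\end{equation}

\subsection{Functional and correlation inequalities}

The results in this subsection are needed only in Section~\ref{sec:NS}. Let $\nu$ be the free-boundary Ising measure on a finite subset of $V$. Put $\delta_xg:=\frac12\sqrt{\nu(\sigma^x)/\nu(\sigma)}\,\nabla_xg$, and let $(P_t)$ be the semigroup generated by $\sum_x\delta_x$, with Dirichlet form $\cE_\nu$. Define
\[
 \mathcal I(g):=\sum_x\E_\nu\bigl[(\delta_xg)^2\bigr],\qquad \mathcal J(g):=\sum_x\bigl(\E_\nu|\delta_xg|\bigr)^2 .
\]

\begin{theorem}[{\cite[Proposition 4.11, Theorem 5.4, Lemma 6.7]{CCZ26}}]\label{thm:CCZ}
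Suppose that $\Ent_\nu(g^2)\le C_0\sum_x\E_\nu[(\nabla_xg)^2]$ for all $g$. There are $c_1,C_1>0$, depending only on $\Delta,\beta_0,C_0$, such that for every nonconstant real $g$ and $t\ge0$,
\[
 \mathcal J(P_tg)\le e^{C_1t}\mathcal J(g),\qquad
 \cE_\nu(g)\ge c_1\Var_\nu(g)\Bigl(1+\log\frac{\mathcal I(g)}{\mathcal J(g)}\Bigr).
\]
\end{theorem}

The cited curvature bound asks for bounded ratios $\nu(\sigma^x)/\nu(\sigma)$ and for a Dobrushin matrix of bounded norm. Here that norm is at most $\Delta$, and it need not be less than one.

For the homogeneous model on a lattice, let $\langle\sigma_x\sigma_y\rangle$ be the infinite-volume two-point function at zero field. If $\beta<\beta_c$, then $\chi:=\sum_y\langle\sigma_0\sigma_y\rangle$ is finite \cite{ABF87}.

\begin{theorem}\label{thm:ferro}
Consider the homogeneous model on a lattice with $\beta<\beta_c$ and $h\in\R$.
\begin{enumerate}[(1)]
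 \item (Bauerschmidt--Dagallier \cite{BD24}.) The measure $\mu$ satisfies $\mathrm{LS}(C_0)$ for some finite $C_0$.
 \item (Ding--Song--Sun \cite{DSS23}.) Let $\nu'$ be a finite-volume free-boundary measure, conditioned on the values of any set of spins not containing $x$. Then for every $y$,
 \[
  0\le\E_{\nu'}[\sigma_y\mid\sigma_x=+1]-\E_{\nu'}[\sigma_y\mid\sigma_x=-1]\le2\langle\sigma_x\sigma_y\rangle .
 \]
\end{enumerate}
\end{theorem}

\section{Commutator Bounds and Semigroup Comparison}
\label{sec:commutator}

This section takes place in an arbitrary real Hilbert space.

\begin{definition}
Let $D\ge1$. A finite family $(R_i)_{i\in I}$ of self-adjoint operators with $0\le R_i\le1$ is \emph{$D$-local} if, for each $i$, there are at most $D$ indices $j$ with $R_iR_j\ne R_jR_i$. We write $i\sim j$ for such pairs. A \emph{partial sum} is an operator $\sum_{i\in I'}R_i$ with $I'\subset I$, and $M:=\sum_{i\in I}R_i$.
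\end{definition}

\subsection{Nested commutators}

\begin{lemma}\label{lem:nested}
Let $k\ge1$ and let $Z_0,\dots,Z_k$ be partial sums of a $D$-local family. For every $g$,
\[
 \bigl|\inner g{[Z_k,[\,\cdots[Z_1,Z_0]\cdots]]\,g}\bigr|\le(k+1)!\,(2D)^k\,\inner g{Mg}.
\]
\end{lemma}

\begin{proof}
Put $u_i:=\inner g{R_ig}$. Since $R_i^2\le R_i$, we have $\norm{R_ig}^2\le u_i$. Expand the commutator into terms $[R_{i_k},[\,\cdots[R_{i_1},R_{i_0}]\cdots]]$. Each term is a signed sum of $2^k$ products of the $k+1\ge2$ operators involved. Such a product has the form $R_pTR_q$ with $\norm T\le1$, and
\[
 |\inner g{R_pTR_qg}|\le\norm{R_pg}\,\norm{R_qg}\le\max\{u_p,u_q\}.
\]
Hence the term contributes at most $2^k\sum_{j=0}^ku_{i_j}$.

The term vanishes unless every $j\ge1$ has a parent $\pi(j)<j$ with $i_j\sim i_{\pi(j)}$. There are $k!$ maps $\pi$, and each defines a tree on $\{0,\dots,k\}$. Fix $\pi$, a position $j$, and the value of $i_j$. Exploring the tree from $j$ gives at most $D$ choices for each remaining index, and so at most $D^k$ sequences. The total is therefore at most
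\[
 2^k\cdot k!\cdot(k+1)\cdot D^k\sum_{i\in I}u_i=(k+1)!\,(2D)^k\inner g{Mg}.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:conjugation}
Let $X,Y,Z$ be partial sums of a $D$-local family, and suppose that $\theta:=2D(|s|+|u|)\le1/4$. For every $g$,
\[
 \bigl|\inner g{\bigl(e^{sX}e^{uY}Ze^{-uY}e^{-sX}-Z\bigr)g}\bigr|\le4\theta\,\inner g{Mg}.
\]
\end{corollary}

\begin{proof}
The operators are bounded, so the conjugate equals the norm-convergent series
\[
 \sum_{p,q\ge0}\frac{s^pu^q}{p!\,q!}\ad_X^p\ad_Y^qZ,\qquad\text{where }\ad_XZ=[X,Z].
\]
By Lemma~\ref{lem:nested} and the binomial theorem, the terms with $p+q=k\ge1$ contribute at most $(k+1)\theta^k\inner g{Mg}$. Finally, $\sum_{k\ge1}(k+1)\theta^k=(1-\theta)^{-2}-1\le4\theta$.
\end{proof}

\subsection{From quadratic forms to semigroups}

\begin{theorem}[Semigroup comparison]\label{thm:abstract}
Partition a $D$-local family into three possibly empty parts, with sums $L_0,L_1,L_2$. Suppose that $L_0\le\kappa(L_1+L_2)$ for some $\kappa\ge1$. Then for every $f$ and $0\le t\le1/(128\kappa D)$,
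\[
 \norm{e^{-tL_1}e^{-tL_2}f}\le\norm{e^{-tL_0/(2\kappa)}f}.
\]
\end{theorem}

\begin{proof}
Let $\gamma=1/(2\kappa)$ and $U(t):=e^{\gamma tL_0}e^{-tL_2}e^{-tL_1}$. Differentiation gives $U'(t)=Z(t)U(t)$, where
\[
 Z(t)=\gamma L_0-e^{\gamma tL_0}L_2e^{-\gamma tL_0}-e^{\gamma tL_0}e^{-tL_2}L_1e^{tL_2}e^{-\gamma tL_0}.
\]
Corollary~\ref{cor:conjugation} applies to both conjugates, with $\theta\le4Dt\le1/4$. Also $M=L_0+L_1+L_2\le2\kappa(L_1+L_2)$. Thus, for every $g$,
\begin{align*}
 \inner g{Z(t)g}&\le\inner g{(\gamma L_0-L_1-L_2+32Dt\,M)g}\\
 &\le\bigl(\tfrac12-1+64\kappa Dt\bigr)\inner g{(L_1+L_2)g}\le0 .
\end{align*}
It follows that $\norm{U(t)v}^2$ is nonincreasing on the stated interval, for each $v$. Hence $U(t)$ is a contraction, and so is its adjoint $e^{-tL_1}e^{-tL_2}e^{\gamma tL_0}$. Apply the adjoint to $e^{-\gamma tL_0}f$.
\end{proof}

\subsection{A mixed gradient estimate}

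For exceptional times we need a first-order estimate of the same type.

\begin{lemma}\label{lem:gradient}
Partition a $D$-local family into two parts, with sums $L_1,L_2$. For every $g$, the vector $g_1:=e^{-L_2}g$ satisfies
\[
 \inner{g_1}{(L_1+L_2)g_1}\le e^D\bigl(\inner g{L_1g}+D\norm g^2\bigr).
\]
\end{lemma}

\begin{proof}
If $R_i$ and $R_j$ commute, their product is positive semidefinite. Otherwise we use $2\inner{R_iv}{R_jv}\ge-\inner v{(R_i+R_j)v}$. Summing over $i$ in the first part and $j$ in the second gives the curvature bound
\[
 2\inner{L_1v}{L_2v}\ge-D\inner v{(L_1+L_2)v}.
\]
Let $g_s=e^{-sL_2}g$ and $\phi_j(s)=\inner{g_s}{L_jg_s}$. Then $\phi_1'=-2\inner{L_1g_s}{L_2g_s}\le D(\phi_1+\phi_2)$. The function $\phi_2$ is nonincreasing, so
\[
 \phi_2(1)\le\int_0^1\phi_2(s)\,ds=\tfrac12\bigl(\norm g^2-\norm{g_1}^2\bigr)\le\tfrac12\norm g^2 .
\]
Gr\"onwall's inequality gives $\phi_1(1)\le e^D(\phi_1(0)+\frac D2\norm g^2)$. Adding the two bounds proves the lemma.
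\end{proof}

\section{Comparison of Kawasaki and Glauber Dynamics}
\label{sec:comparison}

\subsection{Flips from exchanges and screened flips}

Let $m:=2(\Delta+1)^r$, so that $2|B_r(x)|\le m$ for all $x$.

\begin{lemma}\label{lem:paths}
There is a constant $\kappa\ge1$ such that, for all finite $\Lambda$ and all finite $\Lambda'\supset\bigcup_{x\in\Lambda}B_m(x)$,
\[
 \cG_\Lambda\le\kappa(\cK_{\Lambda'}+\cA_\Lambda)\qquad\text{and}\qquad\cK_\Lambda\le\kappa\,\cG_\Lambda .
\]
\end{lemma}

\begin{proof}
Since the graph is infinite and connected, each $x$ has a connected set $W_x\supset B_r(x)$ with exactly $2|B_r(x)|$ vertices. This set lies in $B_m(x)$.

Fix $\sigma$. One of the two signs occurs at least $|B_r(x)|$ times in $W_x\setminus\{x\}$. So there is a permutation of the sites of $W_x$ that fixes $x$ and, when applied to $\sigma$, makes $x$ screened. Any permutation of $W_x$ is a product of at most $m^2$ transpositions along its edges. To see this, take a spanning tree, move the correct spin to a leaf, delete that leaf, and repeat.

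Perform these exchanges, flip $x$, and perform the exchanges again in reverse order. Because the permutation fixes $x$, the result is $\sigma^x$. The path has at most $2m^2+1$ steps and changes no spin outside $W_x$. Therefore
\[
 (\nabla_xg(\sigma))^2\le(2m^2+1)^2\sum_{\eta\sim_{W_x}\sigma}
 \Bigl(\sum_{e\subset W_x}(\nabla_eg(\eta))^2+\one\{x\text{ is screened in }\eta\}(\nabla_xg(\eta))^2\Bigr).
\]
Taking expectations, and using \eqref{eq:finite-energy} and $b\le c_a\le1/b$, we obtain
\[
 Q_x\le C\Bigl(\sum_{e\subset W_x}Q_e+\widetilde Q_x\Bigr).
\]
Each edge lies in a bounded number of the sets $W_x$, so summing over $x\in\Lambda$ gives the first inequality.

An exchange on $e=\{x,y\}$ either does nothing or equals two successive flips. The same argument with $W=e$ gives $Q_e\le C(Q_x+Q_y)$, which implies the second inequality.
\end{proof}

\subsection{Comparison of autocorrelations}

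Each of the operators $Q_x,Q_e,\widetilde Q_x$ reads and changes only the spins within distance $r$ of its index. Two of them commute when these sets of spins are disjoint. After multiplication by $b/2$, every finite subfamily is thus $D$-local, with $D$ depending only on $\Delta$ and $r$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\Lambda,\Lambda'$ as in Lemma~\ref{lem:paths}, and apply Theorem~\ref{thm:abstract} to $(L_0,L_1,L_2)=\frac b2(\cG_\Lambda,\cK_{\Lambda'},\cA_\Lambda)$. If $f$ is neutral, then $\cA_\Lambda f=0$. As in \eqref{eq:insert}, for $s\le t_0:=b/(256\kappa D)$ we get
\[
 \norm{e^{-s\cK_{\Lambda'}}f}=\norm{e^{-s\cK_{\Lambda'}}e^{-s\cA_\Lambda}f}\le\norm{e^{-s\cG_\Lambda/(2\kappa)}f}.
\]
Let $\Lambda'\uparrow V$ and then $\Lambda\uparrow V$. By Fact~\ref{fact:liggett} and \eqref{eq:cov-norm}, $\CK_s(f)\le\CG_{s/(2\kappa)}(f)$ for all $s\le2t_0$. Since autocorrelations are nonincreasing, for $t\le1$ we have
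\[
 \CK_t(f)\le\CK_{t_0t}(f)\le\CG_{ct}(f),\qquad c:=\frac{t_0}{2\kappa}.
\]
For the other inequality, repeat the argument with $(L_0,L_1,L_2)=\frac b2(\cK_\Lambda,\cG_\Lambda,0)$. Neutrality is not needed there.
\end{proof}

\begin{remark}
The first inequality cannot hold for all times. Take the uniform measure on a lattice, with constant rates. The degree-one Fourier coefficients of $f_n$ are nonnegative and not all zero, and under Kawasaki dynamics they evolve by the random-walk kernel. So $\CK_t(f_n)$ decays no faster than $t^{-d/2}$ as $t\to\infty$, whereas $\CG_t(f_n)$ decays exponentially.
\end{remark}

\subsection{Connection events are neutral}

\begin{lemma}\label{lem:neutral}
On a lattice, let $n\ge1$ and let $U,U'\subset\Lambda_n$ be disjoint. Suppose that every vertex of $U$ has a neighbor in $U$, and every vertex of $U'$ has a neighbor in $U'$. Then the indicator that a plus path in $\Lambda_n$ joins $U$ to $U'$ is neutral. In particular, $f_n$ is neutral.
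\end{lemma}

\begin{proof}
We first check that, for $x\in\Lambda_n$, the neighbors of $x$ in $\Lambda_n$ are connected to each other within $(\Lambda_n\cap B_2(x))\setminus\{x\}$. Let $v,v'$ be perpendicular unit coordinate vectors, of either sign. If $x+v$ and $x+v'$ lie in the box, so does their common neighbor $x+v+v'$. Moreover, $x$ has a neighbor in the box along each of the $d\ge2$ axes. This settles $\Z^d$. On the triangular lattice, a diagonal neighbor $x\pm(1,-1)$ in the box is adjacent to $x\pm(1,0)$, which is also in the box.

Now let $x$ be screened. The event is increasing, so it suffices to show that a self-avoiding plus path from $U$ to $U'$ through $x$ can be replaced by a plus path avoiding $x$. The path has at least two vertices, so $x$ has a plus neighbor. Hence all of $B_2(x)\setminus\{x\}$ is plus. If $x$ is the first vertex, prepend a neighbor of $x$ in $U$. If it is the last, append a neighbor in $U'$. Now $x$ occurs once, between two of its neighbors in $\Lambda_n$, and the first paragraph provides a plus detour around it.
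\end{proof}

\section{Noise Sensitivity at High Temperature}
\label{sec:NS}

\subsection{The BKS theorem for Kawasaki dynamics}

We first bound the Glauber autocorrelation. The differential inequality below is the one used for the Eldan--Gross inequality in \cite{IZ26,CCZ26}.

\begin{proof}[Proof of Theorem~\ref{thm:BKS}]
In this proof, constants may also depend on $C_0$. We may assume that $f$ is nonconstant. Let $\nu=\mu_k$, where $V_k$ contains the support of $f$. Let $S_k$ be the total squared influence of $f$ under $\nu$, and put $v(s):=\Var_\nu(P_sf)>0$.

The log-Sobolev inequality implies a Poincar\'e inequality, so $\mathcal I(P_sf)\ge c\,v(s)$. For $s\le1$, Theorem~\ref{thm:CCZ} gives $\mathcal J(P_sf)\le e^{C_1}\mathcal J(f)\le CS_k$. The second inequality of that theorem then yields, for some constant $C_2$,
\[
 v'(s)=-2\cE_\nu(P_sf)\le-2c_1v(s)\log\frac{v(s)}{C_2S_k},\qquad0\le s\le1 .
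\]
Thus $u(s):=\log(v(s)/(C_2S_k))$ satisfies $u'\le-2c_1u$, and so $u(s)\le e^{-2c_1s}u(0)$. Since $v(0)\le1$, we obtain
\[
 v(s)\le(C_2S_k)^{1-e^{-2c_1s}}.
\]
Let $c_2:=1-e^{-2c_1}$, so that $1-e^{-2c_1s}\ge c_2s$ on $[0,1]$. If $C_2S_k\le1$, it follows that $v(s)\le(C_2S_k)^{c_2s}$. If $C_2S_k>1$, this bound is trivial.

Let $k\to\infty$. Then $S_k\to\SqInf(f)$. By Fact~\ref{fact:liggett}, $v(s)$ converges to $\CG_{2s}(f)$ for the Glauber dynamics with square-root rates. These rates satisfy our assumptions once $b$ is decreased in terms of $\Delta$ and $\beta_0$. Theorem~\ref{thm:main} now gives
\[
 \CK_t(f)\le\CG_{ct}(f)\le\bigl(C_2\,\SqInf(f)\bigr)^{c_2ct/2}.\qedhere
\]
\end{proof}

\subsection{Influences from revealment}

A randomized decision tree queries spins one at a time, using independent internal randomness, until it has determined $f$. Its \emph{revealment} is $\max_x\Pr[x\text{ is queried}]$. For product measures, the next bound is the level-one case of the revealment theorem of \cite{SS10}.

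\begin{lemma}\label{lem:revealment}
Consider the homogeneous model on a lattice with $\beta<\beta_c$. Let $f:\Omega\to\{0,1\}$ be increasing, and suppose that it is computed by a randomized decision tree on a finite set of spins with revealment $\rho$. Then $\SqInf(f)\le C\chi^2\rho$.
\end{lemma}

\begin{proof}
Both sides involve only finitely many expectations of local functions. It therefore suffices to prove the bound for a large finite-volume measure $\nu$ with free boundary.

Let $\E_x$ denote the conditional expectation given all spins except $\sigma_x$. The functions $\E_xf$ and $\E_x\sigma_x$ are increasing, so their covariance is nonnegative by the FKG inequality. The law of total covariance gives
\[
 a_x:=\Cov_\nu(f,\sigma_x)\ge\E_\nu\bigl[\E_x(f\sigma_x)-\E_xf\,\E_x\sigma_x\bigr]\ge c\,\Inf_x(f).
\]

Put $\ell=\sum_xa_x\sigma_x$. Let $N_j$ be the conditional expectation of $\ell$ given the internal randomness and the first $j$ queries, and let $N_\infty$ be the final value of this martingale. If the $j$th query is at $x$, Theorem~\ref{thm:ferro}(2) gives $|N_j-N_{j-1}|\le2\sum_y\langle\sigma_x\sigma_y\rangle a_y$. The matrix $(\langle\sigma_x\sigma_y\rangle)$ is symmetric and nonnegative, with row sums at most $\chi$, so its operator norm is at most $\chi$. By orthogonality of martingale increments,
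\[
 \Var(N_\infty)\le4\sum_x\Pr[x\text{ is queried}]\Bigl(\sum_y\langle\sigma_x\sigma_y\rangle a_y\Bigr)^2\le4\rho\chi^2\sum_xa_x^2 .
\]
The queries determine $f$, and $\Var_\nu(f)\le1/4$. Hence
\[
 \sum_xa_x^2=\Cov_\nu(f,\ell)=\Cov(f,N_\infty)\le\chi\sqrt\rho\,\Bigl(\sum_xa_x^2\Bigr)^{1/2}.
\]
So $\sum_xa_x^2\le\chi^2\rho$, and the lemma follows.
\end{proof}

\subsection{Application to crossings}

\begin{proof}[Proof of Corollary~\ref{cor:crossing}]
The function $f_n$ is neutral by Lemma~\ref{lem:neutral}.

For (1), we may assume $t\le1$. The unique Gibbs measure is ergodic, so an infinite plus cluster exists with probability zero or one.

Suppose first that the probability is zero. Let $p(j)$ be the probability that a plus path joins the origin to sup-norm distance $j$, and set $p(-1)=1$. Then $p(j)\to0$. Choose $k\in\{-n,\dots,n\}$ uniformly, query all spins of $\Lambda_n\cap\{x_1=k\}$, and explore the plus clusters of $\Lambda_n$ that meet this set. Every crossing meets the set, so this determines $f_n$. A vertex with $x_1\neq k$ is queried only if one of its neighbors is joined to the set by a plus path. The revealment is thus at most
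\[
 \frac{2\Delta}{2n+1}\sum_{j=0}^{2n}p(j-1)\longrightarrow0 .
\]
Lemma~\ref{lem:revealment} gives $\SqInf(f_n)\to0$. Theorems~\ref{thm:ferro}(1) and~\ref{thm:BKS} then give $\CK_t(f_n)\to0$.

Suppose next that the probability is one. A standard argument shows that the crossing becomes certain. The infinite cluster is unique \cite{BK89}, and it misses $\Lambda_k$ with a probability $\eta_k$ that tends to zero. For $n>k$, consider the $2d$ increasing events that $\Lambda_k$ is joined within $\Lambda_n$ to a given face of $\Lambda_n$. They have equal probabilities by symmetry, so by the FKG inequality each fails with probability at most $\eta_k^{1/(2d)}$. By uniqueness, the probability that two distinct plus clusters of $\Lambda_n$ join $\Lambda_k$ to the boundary tends to zero as $n\to\infty$. Hence $\liminf_n\E f_n\ge1-2\eta_k^{1/(2d)}$ for every $k$, and $\CK_t(f_n)\le\Var(f_n)\to0$.

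For (2), apply Theorem~\ref{thm:main} with heat-bath Glauber rates. If $t_n/\eps_n\to\infty$, put $s_n=\min\{t_n,1\}$. Since $\eps_n\to0$, we still have $s_n/\eps_n\to\infty$, and \eqref{eq:TV} gives
\[
 \CK_{t_n}(f_n)\le\CK_{s_n}(f_n)\le\CG_{cs_n}(f_n)\to0 .
\]
If $t_n/\eps_n\to0$, then $t_n/c\le1$ for large $n$, and
\[
 \tfrac14\ge\CK_{t_n}(f_n)\ge\CG_{t_n/c}(f_n)\to\tfrac14 .\qedhere
\]
\end{proof}

\section{Extension to Exceptional Times}
\label{sec:exceptional}

Autocorrelations do not by themselves determine whether a rare event is visited. For Theorem~\ref{thm:exceptional} we compare capacities.

\subsection{Basic definitions}

Let $L\in\{\cG,\cK\}$, let $(X_t)$ be the corresponding stationary process, and let $\alpha\in(0,1]$. Let $(T_t)$ be an independent $\alpha$-stable subordinator, with $T_t=t$ when $\alpha=1$. Then $Y_t:=X_{T_t}$ is a reversible Feller process with generator $-L^\alpha$. For a local event $B$, define
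\[
 \capa^L_\alpha(B):=\inf\bigl\{\norm g^2+\norm{L^{\alpha/2}g}^2:\ g\in\Dom(L^{\alpha/2}),\ g\ge\one_B\bigr\}.
\]
Write $\tau_B:=\inf\{t\ge0:Y_t\in B\}$. We use two classical facts.

\begin{fact}[{\cite[Sections 2.1 and 4.2]{FOT11}}]\label{fact:capacity}
For every local event $B$, we have $\capa^L_\alpha(B)=\E[e^{-\tau_B}]$.
\end{fact}

\begin{fact}[\cite{Haw71}]\label{fact:hawkes}
Let $\alpha\in(0,1)$ and let $F\subset(0,\infty)$ be a Borel set. The range of $(T_t)$ meets $F$ with positive probability if $\dim F>1-\alpha$, and with probability zero if $\dim F<1-\alpha$.
\end{fact}

\subsection{Comparison of capacities}

\begin{proposition}\label{prop:capacity}
For each $\alpha\in(0,1]$ there is a constant $C$ such that every local event $B$ with neutral indicator satisfies
\[
 C^{-1}\capa^{\cG}_\alpha(B)\le\capa^{\cK}_\alpha(B)\le C\capa^{\cG}_\alpha(B).
\]
\end{proposition}

\begin{proof}
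Let $S:=e^{-b\cA/2}$ and $S_\Lambda:=e^{-b\cA_\Lambda/2}$. Fix a local function $g$ and finite sets $\Lambda^0\subset\Lambda$, and choose $\Lambda'$ as in Lemma~\ref{lem:paths}. That lemma, followed by Lemma~\ref{lem:gradient} for $(L_1,L_2)=\frac b2(\cK_{\Lambda'},\cA_\Lambda)$, gives
\[
 \inner{S_\Lambda g}{\cG_{\Lambda^0}S_\Lambda g}\le\kappa\inner{S_\Lambda g}{(\cK_{\Lambda'}+\cA_\Lambda)S_\Lambda g}\le C\bigl(\cE_{\cK}(g)+\norm g^2\bigr).
\]
Let $\Lambda\uparrow V$ and then $\Lambda^0\uparrow V$. By Fact~\ref{fact:liggett}, $Sg$ lies in the domain of $\cG$, and we obtain
\[
 \cE_{\cG}(Sg)\le C\bigl(\cE_{\cK}(g)+\norm g^2\bigr).
\]
Local functions form a core, so $S$ is bounded from $\Dom(\cK^{1/2})$ to $\Dom(\cG^{1/2})$ for the graph norms. It is also a contraction on $L^2(\mu)$. By the Heinz--Kato interpolation inequality \cite{Kat61}, it is bounded from $\Dom(\cK^{\alpha/2})$ to $\Dom(\cG^{\alpha/2})$.

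Since $\one_B$ is neutral, $S\one_B=\one_B$. The operator $S$ is Markov, so $g\ge\one_B$ implies $Sg\ge\one_B$. Thus $S$ turns each competitor for $\capa^{\cK}_\alpha(B)$ into a competitor for $\capa^{\cG}_\alpha(B)$, increasing the cost by at most a constant factor. This is the first inequality.

Lemma~\ref{lem:paths} also gives $\cE_{\cK}\le\kappa\,\cE_{\cG}$ on local functions. The same interpolation, applied to the identity map, gives the second inequality.
\end{proof}

\subsection{Application to infinite clusters}

\begin{proof}[Proof of Theorem~\ref{thm:exceptional}]
Fix an edge $e$. For large $n$, let $B^n$ be the event that a plus path in $\Lambda_n$ joins an endpoint of $e$ to $\Lambda_n\setminus\Lambda_{n-1}$. These events have neutral indicators by Lemma~\ref{lem:neutral}. They decrease to the event $B$ that an endpoint of $e$ lies in an infinite plus cluster. Let $\cT_e^{\mathrm G}$ and $\cT_e^{\mathrm K}$ be the sets of times at which the two dynamics are in $B$. The sets $\cT^{\mathrm G}$ and $\cT^{\mathrm K}$ are the countable unions of these over $e$, and Hausdorff dimension is countably stable. It therefore suffices to prove both assertions for a fixed $e$.

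If $\mu(B)>0$, then by Fubini's theorem both sets have positive Lebesgue measure with positive probability, and we are done. Assume that $\mu(B)=0$, so that almost surely neither set contains $0$.

The events $B^n$ are closed, and Feller processes are quasi-left-continuous. Hence $\tau_{B^n}\uparrow\tau_B$ almost surely, and Fact~\ref{fact:capacity} gives
\[
 \E[e^{-\tau_B}]=\lim_{n\to\infty}\capa^L_\alpha(B^n).
\]
By Proposition~\ref{prop:capacity}, this limit is positive for $L=\cG$ exactly when it is positive for $L=\cK$. Equivalently, for every $\alpha\in(0,1]$,
\begin{equation}\label{eq:hit}
 \Pr\bigl[\text{the range of }T\text{ meets }\cT_e^{\mathrm G}\bigr]>0
 \iff
 \Pr\bigl[\text{the range of }T\text{ meets }\cT_e^{\mathrm K}\bigr]>0 .
\end{equation}
The case $\alpha=1$ is the first assertion.

For the second, let $0<s<\operatorname{ess\,sup}\dim\cT_e^{\mathrm G}$ and take $\alpha=1-s$. Since $T$ is independent of the dynamics, Fact~\ref{fact:hawkes} shows that the left side of \eqref{eq:hit} holds. So does the right side, and Fact~\ref{fact:hawkes} then shows that $\dim\cT_e^{\mathrm K}\ge s$ with positive probability. Thus $\operatorname{ess\,sup}\dim\cT_e^{\mathrm K}\ge\operatorname{ess\,sup}\dim\cT_e^{\mathrm G}$. Exchanging the two dynamics gives the reverse inequality.
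\end{proof}

\begin{thebibliography}{BCDP06}
\small

\bibitem[AALV09]{AALV09}
D.~Aharonov, I.~Arad, Z.~Landau, and U.~Vazirani.
The detectability lemma and quantum gap amplification.
In \emph{Proceedings of the 41st ACM Symposium on Theory of Computing}, 2009.

\bibitem[ABF87]{ABF87}
M.~Aizenman, D.~J. Barsky, and R.~Fern\'andez.
The phase transition in a general class of Ising-type models is sharp.
\emph{J. Stat. Phys.}, 47:343--374, 1987.

\bibitem[AG91]{AG91}
M.~Aizenman and G.~Grimmett.
Strict monotonicity for critical points in percolation and ferromagnetic models.
\emph{J. Stat. Phys.}, 63:817--835, 1991.

\bibitem[AKL16]{AKL16}
I.~Arad, T.~Kuwahara, and Z.~Landau.
Connecting global and local energy distributions in quantum spin models on a lattice.
\emph{J. Stat. Mech.}, 033301, 2016.

\bibitem[BCDP06]{BCDP06}
A.-S. Boudou, P.~Caputo, P.~Dai~Pra, and G.~Posta.
Spectral gap estimates for interacting particle systems via a Bochner-type identity.
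\emph{J. Funct. Anal.}, 232:222--258, 2006.

\bibitem[BD24]{BD24}
R.~Bauerschmidt and B.~Dagallier.
Log-Sobolev inequality for near critical Ising models.
\emph{Comm. Pure Appl. Math.}, 77:2568--2576, 2024.

\bibitem[BGS13]{BGS13}
E.~I. Broman, C.~Garban, and J.~E. Steif.
Exclusion sensitivity of Boolean functions.
\emph{Probab. Theory Related Fields}, 155:621--663, 2013.

\bibitem[BHM10]{BHM10}
S.~Bravyi, M.~B. Hastings, and S.~Michalakis.
Topological quantum order: stability under local perturbations.
\emph{J. Math. Phys.}, 51:093512, 2010.

\bibitem[BK89]{BK89}
R.~M. Burton and M.~Keane.
Density and uniqueness in percolation.
\emph{Comm. Math. Phys.}, 121:501--505, 1989.

\bibitem[BKS99]{BKS99}
I.~Benjamini, G.~Kalai, and O.~Schramm.
Noise sensitivity of Boolean functions and applications to percolation.
\emph{Publ. Math. IH\'ES}, 90:5--43, 1999.

\bibitem[BR97]{BR97}
O.~Bratteli and D.~W. Robinson.
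\emph{Operator Algebras and Quantum Statistical Mechanics 2}.
Springer, second edition, 1997.

\bibitem[CCZ26]{CCZ26}
Zejia Chen, Zongchen Chen, and Xinyuan Zhang.
Discrete isoperimetric inequalities via curvature.
arXiv:2609.24687, 2026.

\bibitem[DSC93]{DSC93}
P.~Diaconis and L.~Saloff-Coste.
Comparison theorems for reversible Markov chains.
\emph{Ann. Appl. Probab.}, 3:696--730, 1993.

\bibitem[DSS23]{DSS23}
J.~Ding, J.~Song, and R.~Sun.
A new correlation inequality for Ising models with external fields.
\emph{Probab. Theory Related Fields}, 186:477--492, 2023.

\bibitem[FOT11]{FOT11}
M.~Fukushima, Y.~Oshima, and M.~Takeda.
\emph{Dirichlet Forms and Symmetric Markov Processes}.
De Gruyter, second edition, 2011.

\bibitem[GPS10]{GPS10}
C.~Garban, G.~Pete, and O.~Schramm.
The Fourier spectrum of critical percolation.
\emph{Acta Math.}, 205:19--104, 2010.

\bibitem[GV19]{GV19}
C.~Garban and H.~Vanneuville.
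Exceptional times for percolation under exclusion dynamics.
\emph{Ann. Sci. \'Ec. Norm. Sup\'er.}, 52:1--57, 2019.

\bibitem[Haw71]{Haw71}
J.~Hawkes.
On the Hausdorff dimension of the intersection of the range of a stable process with a Borel set.
\emph{Z. Wahrsch. Verw. Gebiete}, 19:90--102, 1971.

\bibitem[HPS97]{HPS97}
O.~H\"aggstr\"om, Y.~Peres, and J.~E. Steif.
Dynamical percolation.
\emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 33:497--528, 1997.

\bibitem[IZ26]{IZ26}
P.~Ivanisvili and H.~Zhang.
On the Eldan--Gross inequality.
\emph{J. Funct. Anal.}, 290:111255, 2026.

\bibitem[Kat61]{Kat61}
T.~Kato.
A generalization of the Heinz inequality.
\emph{Proc. Japan Acad.}, 37:305--308, 1961.

\bibitem[KK13]{KK13}
N.~Keller and G.~Kindler.
Quantitative relation between noise sensitivity and influences.
\emph{Combinatorica}, 33:45--71, 2013.

\bibitem[Lig85]{Lig85}
T.~M. Liggett.
\emph{Interacting Particle Systems}.
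Springer, 1985.

\bibitem[SS10]{SS10}
O.~Schramm and J.~E. Steif.
Quantitative noise sensitivity and exceptional times for percolation.
\emph{Ann. of Math.}, 171:619--672, 2010.

\bibitem[TV23]{TV23}
V.~Tassion and H.~Vanneuville.
Noise sensitivity of percolation via differential inequalities.
\emph{Proc. Lond. Math. Soc.}, 126:1063--1091, 2023.

\bibitem[TV25]{TV25}
V.~Tassion and H.~Vanneuville.
Noise sensitivity of crossings for high temperature Ising model.
arXiv:2505.11457, 2025.

\end{thebibliography}

\end{document}
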